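\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Hol}{\mathcal H^\infty}
\newcommand{\JP}{\mathrm{JP}}
\newcommand{\HCP}{\mathrm{HCP}}
\newcommand{\LS}{\textup{\L S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of Jackson's inequality in the plane]{A short proof of Jackson's inequality in the complex plane under the \L ojasiewicz--Siciak condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

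\begin{abstract}
Bialas-Ciez and Eggink proved that a planar compact set satisfies a Jackson type inequality if its Green's function is H\"older continuous and obeys the \L ojasiewicz--Siciak lower bound, and that a bound of the latter kind is necessary. We give a short proof of their theorem. Its only substantial step is one application of the maximum principle to the Cauchy transform of a measure orthogonal to polynomials. We also show that the loss of exponent in the necessity part cannot be avoided.
\end{abstract}

\maketitle

\section{Introduction and main result}

Jackson's classical theorem bounds the error of polynomial approximation on an interval in terms of the smoothness of the approximated function. While comparing global and local Markov inequalities, Bialas-Ciez and Eggink \cite{BE} found a counterpart for planar compact sets, connected or not. There the function is holomorphic near the set, and the error is bounded in terms of the width of the neighborhood and the size of the function on it. They showed that this property is governed by the growth of the Green's function. The aim of this note is to prove their theorem in about a page.

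We use the terminology of \cite{BE}. Let $E\subset\C$ be a nonempty compact set with polynomial hull $\hat E$. Put
\[
d_E(z):=\dist(z,E),\qquad E_\delta:=\{z\in\C: d_E(z)\le\delta\}.
\]
Let $\|\cdot\|_E$ be the supremum norm on $E$, let $\Pol_n$ be the space of polynomials of degree at most $n$, and let $\N=\{1,2,\dots\}$. For $f$ continuous on $E$ and $\ell\in\N$ set
\[
\dist_E(f,\Pol_n):=\min_{p\in\Pol_n}\|f-p\|_E,\qquad
|f|_\ell:=\|f\|_E+\sup_{n\in\N}n^\ell\dist_E(f,\Pol_n).
\]
The class $s(E)$ consists of those $f$ for which $n^\ell\dist_E(f,\Pol_n)\to0$ as $n\to\infty$, for every $\ell$. For a compact set $K$, we write $\Hol(K)$ for the functions in $\mathcal C^\infty(\C)$ that are holomorphic in a neighborhood of $K$.

\begin{definition}
Let $s\ge1$. We say that $E$ has the \emph{Jackson Property} $\JP(s)$ if $\Hol(E)_{|E}\subset s(E)$ and, for some constants $c,v\ge1$,
\begin{equation}\label{eq:JP}
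|f_{|E}|_\ell\le\Bigl(\frac{c\,\ell^v}{\delta^s}\Bigr)^{\ell+c}\|f\|_{E_\delta}
\qquad\text{for all }\ell\in\N,\ 0<\delta\le1,\ f\in\Hol(E_\delta).
\end{equation}
\end{definition}

The next two conditions concern the Green's function $g_E$ of $\C\setminus\hat E$ with pole at infinity, extended by zero to $\hat E$.

\begin{definition}
Let $s\ge1$. We say that $E$ satisfies the \emph{\L ojasiewicz--Siciak inequality} $\LS(s)$ if $g_E\ge m\,d_E^{\,s}$ on $E_1$ for some $m>0$.
\end{definition}

\begin{definition}
We say that $E$ has the \emph{H\"older Continuity Property} $\HCP$ if $g_E\le M d_E^{\,1/k}$ on $E_1$ for some $M,k\ge1$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.4]{BE}}]\label{thm:main}
Let $s'>s\ge1$ and let $E\subset\C$ be compact.
\begin{enumerate}
\item[(a)] If $E$ is polynomially convex and satisfies $\LS(s)$ and $\HCP$, then it has $\JP(s)$, with $v=1$.
\item[(b)] If $E$ has $\JP(s)$, then it satisfies $\LS(s')$.
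\end{enumerate}
\end{theorem}

To our knowledge, the proof in \cite{BE} is the only one so far. It obtains (a) by replacing $f$ with Riemann sums of a Cauchy integral over a grid contour and interpolating each simple fraction at Fekete points. The interpolation error is estimated from a level curve of $g_E$, and the two steps are linked by a characterization of $\JP(s)$ through the $n$-th extremal functions of $E$. Related estimates for Fekete interpolation go back to Siciak; see \cite[Section 3]{BKS}. The proof below needs no discretization, interpolation, level curves or extremal functions, because it never constructs an approximating polynomial.

Instead we follow the duality proof of the Bernstein--Walsh theorem in Levenberg's survey \cite[Section 4]{Lev}; see also Bagby and Levenberg \cite{BL}. The scheme of annihilating measure, cut-off function and maximum principle comes from there. In that setting the neighborhood of $E$ is fixed and only the $n$-th root asymptotics of the error matter. Our observation is that the scheme yields the uniform bound \eqref{eq:JP} at once if the maximum principle is applied outside $E_r$, where $r$ is of the order of a power of $\delta$. The role of $\HCP$, which is to keep $r$ from being too small, is the same as in \cite[Lemma 3.4]{BE}. Bialas-Ciez and Pierzcha\l a \cite[Section 4]{BP} recently used a similar maximum principle for Cauchy transforms in a different problem. Our proof of (b) is a condensed form of the one in \cite{BE} and uses the same test function.

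Section 2 lists the textbook facts that we need, and Section 3 proves Theorem \ref{thm:main}. Section 4, which is not needed for that proof, discusses the sharpness of the theorem.

\section{Preliminaries and notation}

We write $\lambda$ for area measure, $\bar\partial=\partial/\partial\bar z$, and
\[
S_\delta:=\{z\in\C:\delta/2\le d_E(z)\le\delta\}.
\]

If $E$ is not polar, then $g_E$ is harmonic in $\C\setminus\hat E$ and $g_E(z)=\log|z|+O(1)$ at infinity. If $E$ is polar, we put $g_E=+\infty$ off $\hat E$, as usual; thus $\HCP$ excludes polar sets. In both cases we have the Bernstein--Walsh inequality \cite[Theorem 5.5.7]{Ran}:
\begin{equation}\label{eq:BW}
\log|q|\le n\,g_E\ \text{ on }\C\qquad\text{if }n\in\N,\ q\in\Pol_n,\ \|q\|_E\le1.
\end{equation}

For a compactly supported $h\in\mathcal C^\infty(\C)$, the Cauchy--Pompeiu formula \cite[Theorem 1.2.1]{Hor} reads
\begin{equation}\label{eq:CP}
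h(z)=-\frac1\pi\int_\C\frac{\bar\partial h(\zeta)}{\zeta-z}\,d\lambda(\zeta).
\end{equation}

Finally, for each $\delta>0$ there is $\chi\in\mathcal C^\infty(\C)$ with
\begin{equation}\label{eq:chi}
\chi=1\text{ on }E_{\delta/2},\qquad \chi=0\text{ off }E_\delta,\qquad |\bar\partial\chi|\le A/\delta,
\end{equation}
where $A$ is an absolute constant. To obtain it, convolve the indicator function of $E_{3\delta/4}$ with a standard mollifier of radius $\delta/4$.

\section{Proof of the main result}

Part (a) rests on the following estimate.

\begin{proposition}\label{prop:key}
Let $E$ be polynomially convex, with $g_E\le Md_E^{\,1/k}$ on $E_1$. Suppose that $0<\delta\le1$, $\varepsilon>0$ and $g_E\ge2\varepsilon$ on $S_\delta$. Then for all $f\in\Hol(E_\delta)$ and $n\in\N$,
\[
\dist_E(f,\Pol_n)\le\frac{C\,e^{-n\varepsilon}}{\delta\,\varepsilon^k}\,\|f\|_{E_\delta},
\qquad\text{where }C:=\frac{AM^k\lambda(E_1)}{\pi}.
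\]
\end{proposition}

\begin{proof}
By the Hahn--Banach and Riesz theorems, there is a complex measure $\mu$ on $E$, of total variation at most $1$, that annihilates $\Pol_n$ and satisfies $\int f\,d\mu=\dist_E(f,\Pol_n)$. Its Cauchy transform
\[
F(\zeta):=\int\frac{d\mu(z)}{\zeta-z}
\]
is holomorphic off $E$, and $|F|\le1/d_E$ there. For large $|\zeta|$ we have $F(\zeta)=\sum_{j>n}\zeta^{-j-1}\int z^j\,d\mu=O(|\zeta|^{-n-2})$. Hence
\[
u:=\log|F|+n\,g_E
\]
is subharmonic (or identically $-\infty$) in $\C\setminus E$ and tends to $-\infty$ at infinity.

Put $r:=(\varepsilon/M)^k$. At a point where $d_E=\delta/2$ the hypotheses give $2\varepsilon\le M(\delta/2)^{1/k}$, so $r<\delta/2$. Where $d_E=r$ we have $|F|\le1/r$ and $g_E\le\varepsilon$, hence $u\le\log(1/r)+n\varepsilon$. By the maximum principle, this bound holds throughout $\{d_E>r\}$, and in particular on $S_\delta$. Since $g_E\ge2\varepsilon$ on $S_\delta$, we get
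\[
|F|\le r^{-1}e^{-n\varepsilon}\qquad\text{on }S_\delta.
\]

Take $\chi$ as in \eqref{eq:chi}. Then $\chi f=f$ on $E$, and $\bar\partial(\chi f)=f\,\bar\partial\chi$ vanishes off $S_\delta$. Integrating \eqref{eq:CP} for $h=\chi f$ against $\mu$ and using Fubini's theorem, we obtain
\[
\dist_E(f,\Pol_n)=\int f\,d\mu=-\frac1\pi\int_{S_\delta}fF\,\bar\partial\chi\,d\lambda
\le\frac{A\,\lambda(E_1)}{\pi\,\delta\,r}\,e^{-n\varepsilon}\|f\|_{E_\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $m\le1$ be a constant for $\LS(s)$, and put $a:=2^{-s-1}m$. For $0<\delta\le1$, Proposition \ref{prop:key} applies with $\varepsilon:=a\delta^s$. Every $f\in\Hol(E)$ lies in some $\Hol(E_\delta)$, so its errors decay geometrically and $f_{|E}\in s(E)$. Moreover, since $n^\ell e^{-n\varepsilon}\le(\ell/\varepsilon)^\ell$ and $\varepsilon\le\delta\le1$, every $f\in\Hol(E_\delta)$ satisfies
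\begin{equation}\label{eq:norm}
|f_{|E}|_\ell\le\Bigl(1+\frac{C}{\delta\varepsilon^k}\Bigl(\frac\ell\varepsilon\Bigr)^{\ell}\Bigr)\|f\|_{E_\delta}
\le(1+C)\Bigl(\frac\ell\varepsilon\Bigr)^{\ell+k+1}\|f\|_{E_\delta}.
\end{equation}
This gives \eqref{eq:JP} with $v=1$ and $c=\max\{(1+C)/a,\;k+1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $t:=d_E(\zeta)\in(0,1]$, and choose $f\in\Hol(E_{t/2})$ equal to $1/(\zeta-z)$ near $E_{t/2}$. Then $\|f\|_{E_{t/2}}\le2/t$. Given $n\in\N$, let $p\in\Pol_n$ be a best approximation to $f$ on $E$, and put
\[
q(z):=1-(\zeta-z)p(z)\in\Pol_{n+1}.
\]
Then $q(\zeta)=1$, and $q=(\zeta-z)(f-p)$ on $E$. With $D:=1+\diam E$, inequality \eqref{eq:JP} for $\delta=t/2$ gives
\begin{equation}\label{eq:q}
\|q\|_E\le\frac{2D}{t\,n^\ell}\Bigl(\frac{2^sc\,\ell^v}{t^s}\Bigr)^{\ell+c}\qquad(\ell\in\N).
\end{equation}
Fix $\ell$ so large that $s(\ell+c)+1\le s'\ell$. The right-hand side is then at most $\bigl(B/(nt^{s'})\bigr)^\ell$, with $B\ge1$ independent of $\zeta$ and $n$. For $n:=\lceil eB/t^{s'}\rceil$ we get $\|q\|_E\le e^{-\ell}$, and \eqref{eq:BW} applied to $e^\ell q$ yields
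\[
g_E(\zeta)\ge\frac{\ell}{n+1}\ge\frac{t^{s'}}{eB+2}.\qedhere
\]
\end{proof}

\section{Remarks and additional results}

It was noted in \cite{BE} that (b) holds with $s'=s$ when $v=1$. For general $v$, the arguments above identify the exact loss, which is logarithmic. Put $L(t):=\log(e/t)$.

\begin{proposition}\label{prop:log}
Let $s,v\ge1$. If $E$ has $\JP(s)$ with exponent $v$ in \eqref{eq:JP}, then for some $m>0$
\begin{equation}\label{eq:log}
g_E\ge m\,\frac{d_E^{\,s}}{L(d_E)^{v-1}}\qquad\text{on }E_1\setminus E.
\end{equation}
Conversely, a polynomially convex compact set that satisfies $\HCP$ and \eqref{eq:log} has $\JP(s)$ with exponent $v$.
\end{proposition}

\begin{proof}
In \eqref{eq:q} take $\ell:=\lceil L(t)\rceil\le2L(t)$. Both $1/t$ and $\ell$ are at most $e^\ell$, so the right-hand side is at most $\bigl(B\ell^v/(nt^s)\bigr)^\ell$, with $B\ge1$ independent of $\zeta$ and $n$. For $n:=\lceil eB\ell^v/t^s\rceil$ we obtain, as before,
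\[
g_E(\zeta)\ge\frac{\ell}{n+1}\ge\frac{t^s}{(eB+2)\,\ell^{v-1}},
\]
which proves \eqref{eq:log}.

Conversely, \eqref{eq:log} allows us to apply Proposition \ref{prop:key} with $\varepsilon:=a\delta^s/L(\delta)^{v-1}$, where $a\in(0,1]$ does not depend on $\delta$. As before, this gives $\Hol(E)_{|E}\subset s(E)$ and \eqref{eq:norm}. For $N:=\ell+k+1\le(k+2)\ell$ we have $L(\delta)^N\le N^Ne^{L(\delta)}=N^Ne/\delta$. Therefore
\[
\Bigl(\frac\ell\varepsilon\Bigr)^N\le\Bigl(\frac e\delta\Bigr)^{v-1}\Bigl(\frac{(k+2)^{v-1}\ell^v}{a\,\delta^s}\Bigr)^N,
\]
and \eqref{eq:JP} follows for $c$ large enough.
\end{proof}

The logarithm does occur, so Theorem \ref{thm:main}(b) is false for $s'=s=1$.

\begin{example}
On the unit disc $\D$ consider the bounded function $\varphi(w):=2w+(1-w)\log(1-w)$. Its derivative $\varphi'(w)=1-\log(1-w)$ has real part at least $b:=1-\log2>0$. Integration along segments shows that $\varphi$ is univalent and that $|\varphi(w)|\ge b|w|$. Let $E$ be the complement of $(1/\varphi)(\D)$ in the Riemann sphere. This set is compact and polynomially convex, and $g_E(z)=-\log|w|$ for $z=1/\varphi(w)$.

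Let $x:=1-|w|\le1/2$, and let $\asymp$ mean comparability up to absolute constants. Koebe's theorem \cite[Corollary 1.4]{Pom} gives $\dist(\varphi(w),\partial\varphi(\D))\asymp x|\varphi'(w)|$. Both $\varphi(w)$ and $\partial\varphi(\D)$ lie in a fixed annulus about $0$, on which inversion is bi-Lipschitz. Thus
\[
g_E(z)\asymp x,\qquad d_E(z)\asymp x|\varphi'(w)|,\qquad b\le|\varphi'(w)|\le4L(x).
\]
In particular $d_E(z)=O(\sqrt x)$, so $L(x)=O(L(d_E(z)))$ for $z\in E_1$. On the part of $E_1$ where $|w|<1/2$, both $g_E$ and $d_E$ lie between positive constants. Hence, for some $m,M>0$,
\[
m\,d_E/L(d_E)\le g_E\le Md_E\qquad\text{on }E_1\setminus E.
\]
By Proposition \ref{prop:log}, $E$ has $\JP(1)$ with $v=2$. However, $\varphi'(w)\to\infty$ as $w\to1^-$, so $g_E(z)/d_E(z)\to0$ along this radius, and $\LS(1)$ fails.
\end{example}

\begin{remark}
The first problem in \cite[Remark 4.5]{BE} asks whether $\HCP$ can be replaced in Theorem \ref{thm:main}(a) by the global Markov inequality, which requires $\|p'\|_E\le Kn^k\|p\|_E$ for all $n\in\N$ and $p\in\Pol_n$, with fixed $K,k\ge1$. Bialas-Ciez and Pierzcha\l a \cite[Theorem 1.6]{BP} have proved that this inequality implies $\HCP$. By their theorem the answer is affirmative, and the same replacement can be made in Proposition \ref{prop:log}.
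\end{remark}

\end{document}
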